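\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{problem}{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\langle #1\rangle}

\begin{document}
\title{Decomposing split digraphs into $k$ strong spanning subdigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\bf strong $k$-decomposition} of a digraph is a partition of its arcs into $k$ strong spanning subdigraphs. Bang-Jensen and Wang showed that 3-arc-strong split digraphs have strong 2-decompositions. We determine the arc-connectivity needed for $k$ parts for all sufficiently large $k$. Every $k$-arc-strong split digraph with all in- and out-degrees at least $k+1$ has a strong $k$-decomposition, and hence so does every $(k+1)$-arc-strong split digraph. This is best possible: for each $k\ge2$, infinitely many $k$-arc-strong split digraphs have no such decomposition. For tournaments the degree condition is not needed. This proves a conjecture of Bang-Jensen and Yeo (2004) for all sufficiently large $k$.
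\end{abstract}
\noindent{\bf Keywords:} split digraph; tournament; strong arc decomposition; branchings

\section{Introduction}

We use the terminology of \cite{BG}; further notation is collected in Section \ref{sec-prelim}. Digraphs may contain 2-cycles, but no loops or parallel arcs. A digraph is {\bf $k$-arc-strong} if at least $k$ arcs leave every non-empty proper subset of its vertices. Its {\bf minimum semi-degree} $\delta^0$ is the least of its in- and out-degrees. A {\bf strong $k$-decomposition} of $D=(V,A)$ is a partition $A_1,\dots,A_k$ of $A$ with every $(V,A_i)$ strong. Only $k$-arc-strong digraphs can have one. For $k=2$ it is called a {\bf strong arc decomposition}.

A {\bf split digraph} $D=(V_1,V_2;A)$ consists of a possibly empty independent set $V_1$, a set $V_2$ in which any two vertices are adjacent, and arbitrary arcs between these sets. If $V_1=\emptyset$, then $D$ is {\bf semicomplete}.

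\begin{thm}[Bang-Jensen and Wang \cite{BW}]\label{thm-BW}
A 2-arc-strong split digraph has a strong 2-decomposition if all in- and out-degrees in $V_1$ are at least 3. In particular, this holds for 3-arc-strong split digraphs.
\end{thm}

Ai, He, Li, Qin and Wang \cite{Ai} subsequently characterized the split digraphs with a strong 2-decomposition. For more than two parts, work has centred on the following conjecture.

\begin{conj}[Bang-Jensen and Yeo \cite{BY}]\label{conj-BY}
Every $k$-arc-strong tournament has a strong $k$-decomposition.
\end{conj}

For tournaments of order $2k+1$ this is Kelly's conjecture, which K\"uhn and Osthus \cite{KO} proved for large $k$. Bang-Jensen and Yeo \cite{BY} verified Conjecture \ref{conj-BY} for $k=2$, for tournaments with a non-trivial cut of exactly $k$ arcs, and for tournaments with $\delta^0\ge37k$. Recently the case in which the order is very large compared with $k$ was settled.

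\begin{thm}[Zhou, Bang-Jensen and Gao \cite{ZBG}]\label{thm-ZBG}
For each $k\ge2$ there is $N(k)$ such that a $k$-arc-strong semicomplete digraph $D$ of order at least $N(k)$ has a strong $k$-decomposition whenever $\delta^0(D)\ge2k$ or $D$ is a tournament.
\end{thm}

The bound $N(k)$ comes from Ramsey's theorem. The results of \cite{ZBG} also allow a bounded number of non-neighbours at each vertex, but they do not cover general split digraphs. Our main result has no condition on the order.

\begin{thm}\label{thm-main}
There is an integer $k_0$ such that, for every $k\ge k_0$, a $k$-arc-strong split digraph $D$ has a strong $k$-decomposition whenever $\delta^0(D)\ge k+1$ or $D$ is a tournament.
\end{thm}

\begin{coro}\label{coro-main}
For $k\ge k_0$, every $(k+1)$-arc-strong split digraph has a strong $k$-decomposition.
\end{coro}

In neither statement can $k+1$ be lowered to $k$ (Proposition \ref{prop-sharp}). Theorems \ref{thm-ZBG} and \ref{thm-main} together give the following.

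\begin{coro}
Conjecture \ref{conj-BY} holds for all $k\ge k_0$, and it has at most finitely many counterexamples.
\end{coro}

We do not compute $k_0$, and the range $3\le k<k_0$ remains open. Also, Theorem \ref{thm-main} imposes the degree condition on all vertices, whereas Theorem \ref{thm-BW} imposes it only on $V_1$.

Section \ref{sec-prelim} contains the tools and a reduction to a core of polynomial size. Theorem \ref{thm-main} is proved in Section \ref{sec-proof}. Section \ref{sec-br} gives a consequence for branchings and the examples showing sharpness. Open problems follow in Section \ref{sec-open}.

\section{Preliminaries}\label{sec-prelim}

We write $D\ind{X}$ for the subdigraph induced by $X$ and $e(X,Y)$ for the number of arcs from $X$ to $Y$. Each vertex $v$ has two {\bf ports}, the out-port $v^+$ and the in-port $v^-$, and an arc $uv$ joins $u^+$ to $v^-$. It suffices to find $k$ arc-disjoint strong spanning subdigraphs, and we regard these as {\bf colours} $1,\dots,k$. Every statement has a {\bf dual}, obtained by reversing all arcs.

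The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$. In expressions such as $O(\eps)k$ the implied constant is absolute. In $O(k^{0.8})$, $o(k)$ and the like, all parameters other than $k$ are fixed. We omit floors and ceilings.

\subsection{Expanders and matchings}

A digraph of order $n$ is a {\bf robust $(\nu,\tau)$-outexpander} if, for every set $S$ with $\tau n\le|S|\le(1-\tau)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ in-neighbours in $S$.

\begin{thm}\label{thm-KO}
Let $1/n\ll\nu\le\tau\ll\alpha<1$, and let $F$ be a robust $(\nu,\tau)$-outexpander of order $n$ with $\delta^0(F)\ge\alpha n$. Then $F$ is hamiltonian \cite{KOT}. If $F$ is regular, then its arcs can be partitioned into hamiltonian cycles \cite[Theorem 1.2]{KO}.
\end{thm}

The next result is a special case of a theorem of Ehard, Glock and Joos \cite[Theorem 1.2]{EGJ}.

\begin{thm}\label{thm-EGJ}
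There is $a>0$ such that the following holds for large $\Delta$. Consider a 3-uniform hypergraph with maximum degree at most $\Delta$, maximum codegree at most $\Delta^{1/2}$ and at most $\exp(\Delta^a)$ edges. Let $\mathcal W$ be a family of at most $\exp(\Delta^a)$ sets of edges, each of size at least $\Delta^{3/2}$. Then some matching contains $(1\pm\Delta^{-a})|W|/\Delta$ edges of every $W\in\mathcal W$.
\end{thm}

We also use Chernoff's bounds, including this adaptive form: if a sequence of 0/1 variables has conditional expectations that always sum to at most $m$, then its sum exceeds $2m$ with probability at most $e^{-m/3}$.

\begin{lem}\label{lem-Hall}
Let $0<\alpha\le1$. Suppose that a bipartite graph with classes of size $r$ has minimum degree at least $\alpha r$, and that any two sets of size at least $\alpha r/2$ in opposite classes span a subgraph of density at least $\alpha$. Then it has at least $\alpha^2r/4$ edge-disjoint perfect matchings.
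\end{lem}
\begin{proof}
Delete fewer than $\alpha^2r/4$ perfect matchings. The minimum degree is still at least $\alpha r/2$, and any two sets as above still span an edge. A set violating Hall's condition and the complement of its neighbourhood would both have size at least $\alpha r/2$. Hence there is another perfect matching.
\end{proof}

\subsection{The core of a split digraph}

In this subsection $k$ is large and $D=(V_1,V_2;A)$ is a split digraph with $\delta^0(D)\ge k$. The first proof uses a capped version of the tournament game of Fisher and Ryan \cite{FR}.

\begin{lem}\label{lem-core}
There are sets $V_0\subseteq V(D)$ and $C\subseteq V_0\cap V_2$ with $|V_0|\le k^4$ and $|C|\le300k$ which satisfy the following statements and the duals of (a) and (b).

(a) Every vertex of $(V_0\cap V_2)\setminus C$ has at least $10k$ out-neighbours in $C$. These vertices are called {\bf outer}.

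(b) For $v\in V_0$, the set $V_0$ contains all, or at least $3k$, of the out-neighbours of $v$. The same holds for the out-neighbours of $v$ in $V_2$.

(c) The set $V_2\setminus V_0$ can be ordered so that each of its vertices has at least $k$ in-neighbours and $k$ out-neighbours which precede it or lie in $V_0\cap V_2$.
\end{lem}
\begin{proof}
If $|V_2|\le300k$, put $Q=V_2$. Otherwise consider the probability distributions on $V_2$ whose atoms are at most $1/(100k)$, with the antisymmetric payoff $1_{uv\in A}-1_{vu\in A}$. By the minimax theorem, one of them, $\mu$, has non-negative expected payoff against all of them. Testing against uniform distributions shows that fewer than $100k$ vertices $v\in V_2$ have $\mu(N^-(v))<\mu(N^+(v))$. All other $v\in V_2$ have $\mu(N^-(v))\ge0.49$. Dually, there is $\mu'$ with $\mu'(N^+(v))\ge0.49$ for all but $100k$ vertices. Let $Q$ consist of the at most $200k$ exceptions.

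For $v\in Q$ and $j\in[2]$, select $3k$ vertices from each of $N^+(v)\cap V_j$ and $N^-(v)\cap V_j$, or the whole set if it is smaller. Do the same for each selected vertex of $V_1$. Let $Q'$ consist of $Q$ and all selected vertices. If $Q=V_2$, take $C=Q$ and $V_0=Q'$.

Otherwise form $R$ by including each $v\in V_2$ independently with probability $30k(\mu(v)+\mu'(v))$. Call $v$ good if it has at least $10k$ in-neighbours and $10k$ out-neighbours in $R$. A vertex of $V_2\setminus Q$ fails to be good with probability $e^{-\Omega(k)}$, independently of whether it lies in $R$. So we can fix $R$ such that $|R|\le61k$, all vertices of $((Q'\cap V_2)\cup R)\setminus Q$ are good, and the vertices of $V_2\setminus Q$ that are not good have mass at most $0.01$ under both $\mu$ and $\mu'$. Put $C=Q\cup R$ and $V_0=Q'\cup R$. Then (a) and (b) hold. For (c), list the good vertices first. Every other vertex of $V_2\setminus Q$ has at least $48k$ in-neighbours and $48k$ out-neighbours that are good or lie in $Q$.
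\end{proof}

The following is a version for $k$ colours of an extension lemma from \cite{BW}.

\begin{lem}\label{lem-ext}
Let $V_0\cap V_2\subseteq U\subseteq V_0$. Suppose that $D$ has $k$ arc-disjoint strong subdigraphs, each containing $U$, in each of which the vertices outside $U$ have in- and out-degree at most 1. Then $D$ has a strong $k$-decomposition.
\end{lem}
\begin{proof}
Treat $V_2\setminus V_0$ in the order of Lemma \ref{lem-core}(c), and then $V_1\setminus U$. If the current vertex lies in $j$ of the subdigraphs, each of its ports has at least $k-j$ free arcs to $U$ and earlier vertices. Use these to add it to the other $k-j$ subdigraphs.
\end{proof}

\section{The proof of Theorem \ref{thm-main}}\label{sec-proof}

Throughout this section $D=(V_1,V_2;A)$ is $k$-arc-strong, and either $\delta^0(D)\ge k+1$ or $D$ is a tournament with $V_1=\emptyset$. Fix constants
\[
1/k\ll\sigma\ll\omega\ll\rho\ll1/q\ll p_L\ll\dots\ll p_1\ll1/L\ll\beta\ll\kappa\ll\gamma\ll\eps\ll\eta\ll1
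\]
and put $\ell=1000/\gamma$. Let $V_0$ and $C$ be given by Lemma \ref{lem-core}. Then $D_0=D\ind{V_0}$ is a split digraph with $\delta^0(D_0)\ge k$.

If $D_0$ is almost regular, we apply Theorem \ref{thm-KO}. Otherwise we first route $k$ paths from a part of $D_0$ that is easy to reach to a part from which everything is easy to reach. We extend these paths to a sparse skeleton of $k$ strong subdigraphs, each containing the heavily loaded vertices. This is the only place where the extra unit of degree is needed. Finally we colour the remaining arcs so that, in each colour, they form paths attached to a strong subdigraph.

\subsection{The almost regular case}

Removing irregularities before applying Theorem \ref{thm-KO} is a known strategy; see for example \cite{LPST}.

\begin{lem}\label{lem-reg}
If $|A(D_0)|\le k|V_0|+\eta k^2$, then $D_0$ has a strong $k$-decomposition.
\end{lem}
\begin{proof}
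Let $n=|V_0|$ and $n_j=|V_0\cap V_j|$ for $j\in[2]$. Since $2kn_1+\binom{n_2}2\le kn+\eta k^2$, we have $k<n\le3k$. Choose $\eta\ll\nu\ll\tau\ll1$.

We claim that deleting at most $5\sqrt\eta k^2$ arcs from $D_0$ always leaves a robust $(\nu,\tau)$-outexpander. Otherwise take $S$ with $\tau n\le|S|\le(1-\tau)n$ such that the set $W$ of vertices with at least $\nu n$ remaining in-neighbours in $S$ has $|W|<|S|+\nu n$. In $D_0$ we have $e(S,V_0\setminus W)=O(\nu)k^2$. At most $k|W|+\eta k^2$ arcs have their head in $W$, so also $e(V_0\setminus S,W)=O(\nu)k^2$. Every arc inside $S\setminus W$, inside $W\setminus S$, or between $S\cap W$ and $V_0\setminus(S\cup W)$ is of one of these two kinds. Hence all but $O(\sqrt\nu)k$ vertices of $V_0\cap V_2$ lie in $S\cap W$, or all but that many lie outside $S\cup W$. In the first case each vertex of $(V_0\cap V_1)\setminus S$ sends at least $k/2$ arcs to $W$, so $n-|S|=O(\sqrt\nu)k$. In the second case each vertex of $V_1\cap S$ sends at least $k/2$ arcs to $V_0\setminus W$, so $|S|=O(\sqrt\nu)k$. Both are impossible.

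Let $r=\sqrt\eta k$. Write $d^+-k=\sum_{i=1}^ra_i$ and $d^--k=\sum_{i=1}^rb_i$, where $a_i,b_i$ are non-negative integer functions on $V_0$ with $\sum_va_i(v)=\sum_vb_i(v)\le\sqrt\eta k+1$. For $i=1,\dots,r$ we remove a strong spanning subdigraph with out-degrees $1+a_i$ and in-degrees $1+b_i$. If $a_i=b_i=0$, we take a hamiltonian cycle.

Otherwise let $Z$ be the support of $a_i+b_i$. We need paths joining the vertices of $Z$ in a cyclic order, together with $\sum_va_i(v)$ further paths, of which $a_i(v)$ start and $b_i(v)$ end at $v$. Their ends may coincide, and their interiors must be non-empty and partition $V_0\setminus Z$. Deleting $O(\sqrt\eta/\nu)k$ vertices from the current digraph and adding at most one leaves a robust $(\nu/2,2\tau)$-outexpander. Repeated expansion from the out-neighbourhood of the first vertex therefore gives all but one of the paths greedily, each of length at most $3/\nu$. For the last path, from $u$ to $w$, add to the uncovered vertices a new vertex with the out-neighbours of $u$ and the in-neighbours of $w$, and take a hamiltonian cycle.

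In total at most $5\sqrt\eta k^2$ arcs are removed. What remains is $(k-r)$-regular, and Theorem \ref{thm-KO} decomposes it.
\end{proof}

By Lemmas \ref{lem-reg} and \ref{lem-ext}, we may assume from now on that $|A(D_0)|>k|V_0|+\eta k^2$.

\subsection{Targets and sources}

Call $w\in V_0$ a {\bf target} if there is a function $h:V_0\to\{0,\dots,\ell\}$ such that every vertex with $h=0$ is an in-neighbour of $w$, and every other vertex has at least $\gamma k$ out-neighbours with a smaller value of $h$. {\bf Sources} are defined dually.

\begin{lem}\label{lem-targets}
The set $C$ contains at least $(1-6\eps)k$ targets, and at least $1.9k$ if $D$ is a tournament. Moreover, at least $\eps k$ targets have in-degree at least $(1+\eps)k$ in $D_0$.
\end{lem}
\begin{proof}
We work in $D_0$, and for an outer vertex we count only its out-neighbours in $C$. For $\theta\le\eps$, call a non-empty set {\bf $\theta$-closed} if each of its vertices has fewer than $\theta k$ out-neighbours outside it. Such a set contains at least $(1-\theta)k$ vertices of $C$. To see this, look at the out-neighbours of an outer vertex in it; failing that, of a vertex of $V_1$ in it; failing that, of any of its vertices. In a tournament, averaging improves the bound to $2(1-\theta)k$. Two $\theta$-closed sets must meet, since otherwise there would be too few arcs between their parts in $C$.

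Let $s(\theta)$ be the least number of vertices of $C$ in a $\theta$-closed set. Among the values $\theta=4^j\gamma$ with $0\le j\le300/\eps$, there is one with $s(4\theta)\ge s(\theta)-\eps k$. Let $K^*$ be a $\theta$-closed set for which $K=K^*\cap C$ has size $s(\theta)$. Any $2\theta$-closed set meets $K^*$ in a $3\theta$-closed set, so it misses at most $\eps k$ vertices of $K$.

Suppose that $w$ has at least $2\eps k$ in-neighbours in $K$. Give these the value $h=0$ and proceed in rounds of three steps. In each step, give the next value of $h$ to the unlabelled vertices with at least $\theta k$ labelled out-neighbours: first to those that are outer, then to those in $V_1$, then to those in $C$. If a third step labels fewer than $\theta k$ vertices, the unlabelled set is empty or $2\theta$-closed. It misses $2\eps k$ vertices of $K$, so it is empty. Thus $w$ is a target. All but $4\eps k+1$ vertices of $K$ qualify as $w$, which proves the first assertion.

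Suppose the second assertion fails. Then the set $K'$ of vertices of $K$ with in-degree less than $(1+\eps)k$ has $|K\setminus K'|\le6\eps k$. Also, fewer than $\eps k$ vertices of $V_1\cap V_0$ have at least $(1+\eps)k$ in-neighbours in $K$. The average in-degree in $K'$ is at least $(|K'|-1)/2+|C\setminus K|-\theta k$. Hence $|C\setminus K|\le0.6k$ and $|K'|\le2.1k$, and there are no outer vertices. Every vertex of $V_1\cap V_0$ now has at least $0.3k$ out-neighbours in $K'$, so $|V_0|\le11k$. It follows that
\[
\sum_{v\in K^*}(d^+(v)-\theta k)+e(V_0\setminus K^*,K)\le\sum_{v\in K}d^-(v)+e(K,K^*\cap V_1)\le k|K^*|+O(\eps)k^2.
\]
So $\sum_{v\in K^*}(d^+(v)-k)$ and $e(V_0\setminus K^*,K)$ are both $O(\eps)k^2$. The latter is at least $0.3k|V_0\setminus K^*|-\theta k|K|$, which gives $|V_0\setminus K^*|=O(\eps)k$. Therefore $|A(D_0)|-k|V_0|=O(\eps)k^2$, a contradiction.
\end{proof}

\subsection{A system of $k$ paths}

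Let $X$ be the set of targets in $C$ and $Y$ the set of sources in $C$. A port is {\bf poor} if its vertex is in $V_1$, or if fewer than $(1+\eps)k$ arcs join it to $V_2$. A vertex of $V_2\setminus(X\cup Y)$ with no poor port is {\bf typical}. An arc of $D$ has {\bf cost} $c=3$ if it joins a poor port to a typical vertex, and cost $c=1$ otherwise.

Consider families $P_1,\dots,P_k$ of arc-disjoint, possibly trivial, paths in $D$ from $X$ to $Y$, such that no vertex starts more than $\sqrt k$ paths or ends more than $\sqrt k$ paths. They exist by the max-flow min-cut theorem, because $\sqrt k|X\setminus Z|+d^+(Z)+\sqrt k|Y\cap Z|\ge k$ for every $Z\subseteq V(D)$. Take one of minimum total cost. An arc is {\bf used} if it lies on one of the paths. The {\bf load} $\lambda(v)$ is the number of paths containing $v$.

Let $X'$ consist of the vertices of $X$ that start fewer than $\sqrt k$ paths, and define $Y'$ dually. Duality for minimum cost flows gives a potential $\pi:V(D)\to\{0,\dots,\Pi\}$ with $\pi=0$ on $X'$, $\pi=\Pi$ on $Y'$, and
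\begin{equation}\label{eq-pi}
\pi(v)-\pi(u)\ge c(uv)\ \text{ if $uv$ is used},\qquad \pi(v)-\pi(u)\le c(uv)\ \text{ if $uv$ is unused}.
\end{equation}
(A dual solution can be truncated to this range.) Thus $\pi$ increases strictly along each path, at most $k$ used arcs go from $\{\pi\le j\}$ to $\{\pi>j\}$, and vertices of $X'\cup Y'$ have load below $\sqrt k$.

\begin{lem}\label{lem-ends}
After deleting $O(k^{0.2})$ vertices from $X$ and $Y$, with the costs unchanged, we can choose the paths so that all vertices of $X\cup Y$ have load at most $2k^{0.8}$. Every target of load less than $\gamma k/2$ has $\pi\le3\ell+3$.
\end{lem}
\begin{proof}
Let $w$ be a target with function $h$. We claim that $w$ has at least $\gamma k/2$ in-neighbours with $\pi\le3\ell$. This is clear if $h=0$ on $X'$. Otherwise start at a vertex of $X'$ with $h>0$. For as long as possible, move along unused arcs to vertices of load below $\gamma k/4$ with smaller but positive $h$. Only $O(1)$ vertices with $\pi\le3\ell$ have load at least $\gamma k/4$. So the final vertex has at least $\gamma k/2$ out-neighbours with $h=0$ and $\pi\le3\ell$, as claimed. If $\pi(w)>3\ell+3$, all their arcs to $w$ are used. This proves the last assertion, and shows that at most $2/\gamma$ targets have $\pi>3\ell+3$.

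By this and its dual, only $O(k^{0.2})$ vertices of $X\cup Y$ have load at least $k^{0.8}$. Delete them from $X$ and $Y$, and take a new minimum cost flow. Decompose the difference of the two flows into residual cycles of the old one. By optimality we may discard every cycle that does not cancel a start or an end at a deleted vertex. At most $O(k^{0.7})$ cycles remain, and each changes any load by at most 1.
\end{proof}

We keep the same notation for the new system. Note that $|X'|,|Y'|\ge(1-7\eps)k$. Let $a$ be the $(k+k^{0.7})$-th smallest and $b$ the $(k+k^{0.7})$-th largest potential of a vertex of $V_2$; put $a=\Pi$ and $b=0$ if $V_2$ is too small. A vertex is {\bf remote} if
\[
a+3\ell+9<\pi<b-3\ell-9.
\]
Let $U$ be obtained from $V_0$ by deleting the remote vertices of $V_1$. Let $E$ consist of
\begin{itemize}
\item the non-remote vertices of $U$ with load at least $k^{0.9}$, and
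\item the remote vertices of $U$ with at least $k^{0.6}$ used arcs from $\{\pi\le a\}$, or at least $k^{0.6}$ used arcs to $\{\pi\ge b\}$.
\end{itemize}
The vertices of $U\setminus E$ are {\bf ordinary}.

A {\bf $(v,w)$-fan} is a set of walks from $v$, of length at most $\ell+2$, on ordinary vertices and unused arcs, with two properties. It contains the trivial walk. Each of its walks either has $\gamma k/2$ extensions by one arc in the set, or has positive length and ends at a vertex with an unused arc to $w$.

\begin{lem}\label{lem-paths}
The following statements and their duals hold.

(P1) Each path contains $O(k^{0.7})$ non-remote vertices, and its ends are ordinary and non-remote. Also $|E|=O(k^{0.8})$, and $O(k^{1.5})$ used arcs lie inside $C$.

(P2) A port of a vertex of $U$ with $j$ used arcs has at least $k-j$ unused arcs in $D\ind U$, and at least $k+1-j$ if $\delta^0(D)\ge k+1$. A port of a remote ordinary vertex has at least $k+k^{0.6}$ unused arcs to $U\cap V_2$.

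(P3) There is a $(v,w)$-fan whenever $v$ is ordinary and $w$ is a non-remote ordinary target.

(P4) There are disjoint sets $T$ of targets and $S$ of sources, each consisting of $\eps k/4$ non-remote ordinary vertices, such that the in-ports of $T$ and the out-ports of $S$ have at least $(1+\eps)k-o(k)$ unused arcs in $D\ind U$.
\end{lem}
\begin{proof}
(P1) At least $k-k^{0.6}$ vertices of $V_2$ have $\pi\le6$. Indeed, a vertex of $X'$ has $k-\sqrt k$ unused out-arcs. If more than $k^{0.6}/2$ of them end in $V_1$, then one ends at a vertex of $V_1$ with load below $k^{0.6}$, and we use the unused out-arcs of that vertex instead. So $O(k^{0.7})$ vertices of $V_2$ have $6<\pi<a$. Since $V_1$ is independent, each path has $O(k^{0.7})$ vertices with $\pi\le a+3\ell+9$, and dually. The bound on $|E|$ follows, and Lemma \ref{lem-ends} deals with the ends. Finally, order $C$ by potential. Each gap in this order is crossed by at most $k$ used arcs. Counting separately the arcs that cross at most, and more than, $\sqrt k$ gaps gives the last bound.

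(P2) If $v\in V_1$ or $\pi(v)\le a+3$, no unused out-arc of $v$ ends in $V_0\setminus U$, so Lemma \ref{lem-core}(b) suffices. Otherwise each of the at least $k+k^{0.7}$ vertices of $V_2$ with $\pi\le a$ either sends a used arc to $v$ or receives an unused arc from $v$. The first happens at most $\lambda(v)\le j+\sqrt k$ times, and fewer than $k^{0.6}$ times if $v$ is remote and ordinary. Now apply Lemma \ref{lem-core}(b) again.

(P3) An ordinary vertex of $V_2$ with $\pi>3$ has at least $k/2$ unused arcs to $X'$. Every other ordinary vertex has $k-o(k)$ unused arcs to ordinary vertices. So in one or two steps, with at least $k/2$ choices in each, we get from $v$ to a vertex with $\pi\le6$. Then we decrease the function $h$ of $w$ until $h=0$. During this descent $\pi\le3\ell+6$, so no vertex met is remote. At each step we lose only $o(k)$ choices by avoiding $E$, used arcs, and tails of used arcs into $w$.

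(P4) If $\Pi\le3$, no vertex is remote and we use Lemma \ref{lem-targets}. If $\Pi>3$, there are at most $k$ arcs from $X'$ to $Y'$. Then at least $k/3$ vertices of $X'$ have $k/4$ in-neighbours in $X'$ and $0.9k$ in $Y'$, and we choose $T$ among them. The choice of $S$ is dual.
\end{proof}

\subsection{Conflicts}

A port of $v\in U$ is {\bf tight} if $\lambda(v)<k$ and either $v\in V_1$, or fewer than $k-\lambda(v)+\eps k$ unused arcs of $D$ join the port to $V_2$. Tight ports are poor. A vertex of $E$ is {\bf big} if fewer than $\eps k$ paths avoid it. An unused arc of $D\ind U$ is {\bf critical} if
\begin{itemize}
\item both its ends are in $E$ and fewer than $\eps k$ paths avoid both of them, or
\item it joins an ordinary vertex to a tight port of a big vertex.
\end{itemize}
A critical arc joining two tight ports is a {\bf conflict}.

\begin{lem}\label{lem-share}
Let $v,v'\in U$ be distinct vertices with tight out-ports and $\pi(v)\le\pi(v')$. Suppose that $v'\in V_2$, or that $v$ and $v'$ have unused arcs to a common tight in-port $y^-$. Then at most $\sqrt\eps k$ paths contain both $v$ and $v'$.
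\end{lem}
\begin{proof}
We begin with two observations.

Suppose that $u\in V_2$ has a tight out-port and $\pi(u)\ge2$. Arcs from $X'$ to $u$ have cost 1, so they are all used. If there are $j\le\lambda(u)$ of them, then $u$ has at least $|X'|-j$ unused arcs to $X'$. Tightness gives
\begin{equation}\label{eq-first}
j\ge\lambda(u)-8\eps k,\quad\text{and $u$ has at most $8\eps k$ unused arcs to $V_2\setminus X'$.}
\end{equation}

Next consider the vertices of $V_2$ with $\pi\ge2$ and a poor out-port. Together they receive at most $k$ arcs from $X'$. So all but $\sqrt k$ of them have at most $9\eps k$ out-neighbours in $V_2\setminus X'$, and hence there are $O(\eps)k$ of them. With the dual statement, this shows that
\begin{equation}\label{eq-typ}
\text{all but $O(\eps)k$ vertices of $V_2$ with $2\le\pi\le\Pi-2$ are typical.}
\end{equation}

Now suppose that $v$ and $v'$ share more than $\sqrt\eps k$ paths. Then $1\le\pi(v)<\pi(v')\le\Pi-1$. None of these paths enters $v'$ from $X'$, so $v'\in V_1$ by (\ref{eq-first}). Hence $y$ exists and lies in $V_2$.

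On a shared path let $u$ be the successor of $v$ and $w$ the predecessor of $v'$. Different paths give different vertices $u$ and different vertices $w\in V_2$. By (\ref{eq-typ}), on at least $\sqrt\eps k/2$ of the paths, $w$ is typical and $u$ is typical or in $V_1$. The subpath from $v$ to $w$ then has at least three arcs or contains an arc of cost 3. Thus $\pi(w)\ge\pi(v)+3$.

On the other hand $c(vy)=1$, so $\pi(y)\le\pi(v)+1\le\pi(w)-2$. In particular $wy$ is not a used arc. By the dual of (\ref{eq-first}), $yw$ is an unused arc for all but $16\eps k$ of these vertices $w$. By (\ref{eq-pi}) such an arc cannot have cost 1, so both ports of $y$ are poor and $|V_2|\le2(1+\eps)k+1$. But $X'$, $Y'$ and the set of vertices $w$ are disjoint subsets of $V_2$, of total size at least $(2-14\eps+\sqrt\eps/2)k$. This is a contradiction.
\end{proof}

Call a port a {\bf centre} if it is incident with at least two conflicts.

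\begin{lem}\label{lem-conf}
We may assume that, in addition to (P1)--(P4), the following statements and their duals hold.

(P5) Centres belong to vertices of $E$, and no port is joined by conflicts to two centres. If $D$ is a tournament, there are no conflicts.

(P6) At most one big vertex of $V_2$ has a tight out-port. There is no cycle of unused arcs on big vertices with tight out-ports.
\end{lem}
\begin{proof}
Suppose that a port of $u$ has conflicts with ports of $y$ and $y'$. All but $2\eps k$ of the paths avoiding $u$ contain both $y$ and $y'$. So $\lambda(u)\ge(1-2\sqrt\eps)k$ by Lemma \ref{lem-share} or its dual. By (P2), an ordinary vertex with a tight port has load below $\eps k$, so $u\in E$. If both other ports were centres, $y$ and $y'$ would share at least $(1-4\sqrt\eps)k$ paths, contrary to the same lemma.

Lemma \ref{lem-share} also gives the first part of (P6). Two big vertices share at least two paths, so their potentials differ by at least 2. If both have tight out-ports, an arc between them has cost 1. By (\ref{eq-pi}), it decreases the potential if it is unused. This proves (P6).

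It remains to remove all conflicts when $D$ is a tournament. Here $|X'|,|Y'|\ge1.85k$. Call a vertex out-poor or in-poor if the corresponding port is poor. An out-poor vertex $v$ has at least $\lambda(v)-\sqrt k$ out-neighbours outside $X'$, and hence more than $\lambda(v)$ in-neighbours in $X'$. So $\pi(v)\le1$. Dually, in-poor vertices have $\pi\ge\Pi-1$. If there is a conflict, it follows that $\Pi\le3$, and $\Pi\ge2$ since $E\ne\emptyset$. Then $X'$ and $Y'$ are disjoint and $e(X',Y')\le k$. So no vertex is both out-poor and in-poor, $X$ has $O(\sqrt k)$ in-poor vertices, and $Y$ has $O(\sqrt k)$ out-poor vertices. Delete these from $X$ and $Y$ respectively, and repeat the construction of the paths.

If there is still a conflict, then again $\Pi\le3$, so every path has at most three arcs. Let $B$ be the set of arcs from out-poor to in-poor vertices.
\begin{itemize}
\item If $|B|<k$, then, as long as some arc of $B$ is unused, let this arc replace a path containing no arc of $B$.
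\item If $|B|\ge k$, replace all the paths by $k$ arcs of $B$. Choose them to maximize $\sum_ud(u)^2$, where $d(u)$ is the number of chosen arcs at $u$.
\end{itemize}
Now prolong each path that starts at an out-poor vertex $v$ by one unused arc $xv$, where $x\in X$ is off the path and has current load below $k^{0.8}$. This is possible. If $v$ has $j$ used out-arcs, all but $o(k)$ of them end outside $X$, so $v$ has at least $0.8k+j$ in-neighbours in $X$. It has at most $j$ used in-arcs, and only $O(k^{0.2})$ vertices have load at least $k^{0.8}$. Prolong the paths ending at in-poor vertices dually.

The new paths run from $X$ to $Y$, have at most five arcs, and have ends of load at most $2k^{0.8}$. Declare no vertex remote, and define $E$ and the subsequent notions from the new loads. Then (P1), (P2) and (P4) are immediate. For (P3), take one arbitrary step and then decrease $h$. Two out-poor vertices lie on a common path only if one of them started that path before or after it was prolonged. So at most one of them is big, and (P6) holds.

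Every conflict $vy$ is an unused arc of $B$, so it can occur only if $|B|\ge k$. Then $d(v)+d(y)\ge(1-2\eps)k$, and by symmetry $d(y)\le d(v)$. Tightness gives $d(v)<k$. Take a chosen arc $v'y'$ with $v'\ne v$, and with $y'=y$ if possible. We have $d(v')\le2\eps k+1$, and also $d(y')\le2\eps k+1$ if $y'\ne y$. Replacing $v'y'$ by $vy$ increases $\sum_ud(u)^2$, a contradiction.
\end{proof}

From here on we use only (P1)--(P6), and not the potential.

\subsection{The skeleton}

Give the arcs of $P_i$ colour $i$. Say that colour $i$ {\bf visits} an ordinary vertex if it is a non-remote vertex of $P_i$, or if it is incident with an arc of colour $i$ outside $P_i$. Passages of $P_i$ through remote vertices are deliberately not counted.

A {\bf link} from $v$ to $w$ is a path obtained by following a $(v,w)$-fan and adding the final arc to $w$, or by the dual procedure when $v$ is a source. By (P3), a link can be chosen to avoid $o(k)$ prescribed interior vertices and $o(k)$ prescribed arcs at each vertex.

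\begin{lem}\label{lem-skel}
There are arc-disjoint strong subdigraphs $H_i\supseteq P_i$, for $i\in[k]$, and a set $G$ of uncoloured arcs of $D\ind U$ with the following properties.

(S1) $H_i$ contains $E$, and its arcs outside $P_i$ lie in $D\ind U$. It contains vertices $s_i\in S$ and $t_i\in T$, and no vertex has either role for more than $10/\eps$ colours.

(S2) Each colour visits $o(k)$ ordinary vertices, and each ordinary vertex is visited by $o(k)$ colours. All but $o(k)$ of the unused arcs of $D\ind U$ at an ordinary vertex lie in $G$.

(S3) Each port of an ordinary vertex has at least as many arcs of $G$ as there are colours not visiting that vertex.
\end{lem}
\begin{proof}
Choose $s_i$ and $t_i$ greedily outside $P_i$. We shall add $O(k^{0.8})$ links to each colour. Each link avoids coloured arcs. Its interior avoids $s_i$, $t_i$, the vertices already visited by its colour, and the $O(k^{0.9})$ vertices already interior to $k^{0.9}$ links. Each vertex will be an end of $O(k^{0.8})$ links. So all links exist and (S2) will hold.

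First close $P_i$ into a closed walk by links from its last vertex to $s_i$, from $s_i$ to $t_i$, and from $t_i$ to its first vertex.

Next we allocate the critical arcs. A conflict with exactly one centre is given to that centre. A critical arc with exactly one tight port is given to that port. All other critical arcs are given to neither port. A port {\bf loses} the critical arcs at it that it is not given. By (P5), only ports of $E$ are given arcs, and a tight port loses at most one arc, and none in a tournament. Any port loses at most $|E|$ arcs. By (P6), a port of a remote ordinary vertex loses at most one arc to $V_2$.

For each port of a vertex $v\in E$ and each $i$ with $v\notin P_i$, we now choose an arc of colour $i$ at this port, called its {\bf pointer}.

\emph{Step 1.} All unused arcs of $D\ind U$ at a tight port of a big vertex are critical. By (P2), the port was given at least as many arcs as it needs pointers. Assign the required colours to distinct given arcs arbitrarily. If a pointer of colour $i$ has an ordinary end $y$ that is not yet visited by $i$, add links of colour $i$ from $s_i$ to $y$ and from $y$ to $t_i$.

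\emph{Step 2.} Consider in turn the unused arcs inside $E$ that are not critical or were given to a port of a vertex that is not big. An arc of the first kind becomes a pointer for both its ports, and one of the second kind for the port it was given to. In each case at least $\eps k$ paths avoid the vertices served. Choose the colour of such a path which does not yet appear on any pointer inside $E$ at either end of the arc. This excludes at most $4|E|$ colours.

\emph{Step 3.} Treat the remaining ports of $E$ one at a time. For an out-port $v^+$, we assign to each colour $i$ that it still needs a different unused arc $vy$, where $y$ is ordinary and not yet visited by $i$. Each colour excludes $o(k)$ arcs and each arc excludes $o(k)$ colours. If the port is tight, it needs at least $\eps k/2$ colours, and by (P2) it has at least that many arcs to ordinary vertices as it needs colours. So Hall's theorem applies. If it is not tight, it needs no colour or has $\eps k-o(k)$ arcs to spare, and we choose greedily. For each such pointer $vy$, add a link of its colour $i$ from $y$ to $t_i$. In-ports are treated dually.

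Let $H_i$ consist of the arcs of colour $i$. Following out-pointers of colour $i$ inside $E$ never gives a cycle. Indeed, a pointer from Step 2 meets no other pointer of its colour inside $E$, and a cycle of pointers from Step 1 is excluded by (P6). So the out-pointers lead from any vertex of $E$ to $P_i$ or to an ordinary vertex that reaches $t_i$. Dually, every vertex of $E$ is reachable from $s_i$. Hence $H_i$ is strong.

Let $G$ consist of the uncoloured non-critical arcs of $D\ind U$. At a port of an ordinary vertex, each visiting colour consumes exactly one non-critical arc. The only exceptions are $o(k)$ additional arcs at the in-ports of $T$ and the out-ports of $S$, and (P4) covers these. The lost arcs are covered by (P2) at tight ports and at remote vertices, and by the $\eps k$ spare arcs at all other ports. This proves (S3).
\end{proof}

\subsection{Ownership and levels}

From now on all ports are ports of ordinary vertices. Each port will {\bf own} as many of its arcs in $G$ as there are colours not visiting its vertex. The in-ports of $T$ and the out-ports of $S$ will own $\omega k$ more. An arc owned by both its ports is {\bf shared}. An arc owned by exactly one port is {\bf pendant}. The {\bf far end} of an arc at a port is its other vertex.

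\begin{lem}\label{lem-own}
We can choose the owned arcs, and a set $Z$ of at most $3000k$ ordinary vertices containing $S\cup T\cup(C\setminus E)$, so that the following hold.

(O1) The far end of a pendant arc is outer or lies in $Z\cup E$. The arcs owned by an outer vertex outside $Z$ are pendant and have their far ends in $Z$. Every port of a vertex outside $Z$ owns at least $k/2$ pendant arcs.

(O2) The ports can be given {\bf levels} in $[L]$ such that each port of level 1 owns at least $\beta k$ pendant arcs, and each other port shares at least $\beta k$ arcs with ports of lower level.
\end{lem}
\begin{proof}
Let each port choose the required number of its arcs in $G$, uniformly and independently. Ports of outer vertices choose only among their arcs to $C\setminus E$, of which there are at least $8k$. Call a port {\bf rich} if it has at least $(1+\kappa)k$ arcs in $G$. A rich port chooses any given arc with probability at most $1-\kappa/2$. So we can fix an outcome in which, for every port $x$,
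\begin{equation}\label{eq-rich}
\text{if $x$ chooses $r$ arcs to rich ports, at least $\kappa r/3-o(k)$ of these are not chosen by their other port.}
\end{equation}

Let $Z$ consist of $S\cup T\cup(C\setminus E)$ and the ordinary vertices having a port at which at least $k/4$ arcs were chosen by ports of $C$. Then $|Z|\le3000k$. Ports of $Z$ own the arcs they chose. A port of $V_1\setminus Z$ instead owns all its arcs that were chosen at the other end, and arbitrary further arcs. A port of an outer vertex outside $Z$ owns only arcs to $C\setminus E$ that were not chosen at the other end. This gives (O1).

Give level 1 to the ports owning at least $\beta k$ pendant arcs. Give level $j+1$ to the remaining ports that share at least $\beta k$ arcs with ports of level at most $j$. Only ports of $Z$ can remain after level 1, so some level $j$ with $2\le j\le L$ has fewer than $\beta k$ ports. Suppose that some ports remain after this level.

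Each remaining port owns fewer than $3\beta k$ arcs that are pendant or are shared with ports having a level. By (\ref{eq-rich}), it owns at most $\kappa k/2$ arcs to rich ports. Hence the set $\mathcal U$ of remaining ports that are not rich is non-empty, and each port in $\mathcal U$ has at most $3\kappa k$ arcs of $G$ that do not lead to $\mathcal U$. Put $U^\pm=\{v:v^\pm\in\mathcal U\}$ and $J=U^+\cap U^-\cap C$. Outer vertices have rich ports and $V_1$ is independent, so $|(U^+\cup U^-)\cap C|\ge0.9k$.

By (P1) and (S2), all but $o(k^2)$ pairs in $C$ are adjacent in $G$. Therefore $(U^+\setminus U^-)\cap C$ and $(U^-\setminus U^+)\cap C$ have size $O(\kappa)k$, and $0.8k\le|J|\le3k$. A vertex of $J$ has at most $6\kappa k$ neighbours in $G$ outside $U^+\cup U^-$, so $|C\setminus J|=O(\kappa)k$. In particular there are no outer vertices. Every ordinary vertex of $V_1\setminus U^-$ receives at least $k/2$ arcs of $G$ from $J$, so there are $O(\kappa)k$ such vertices. Thus $U^-$ contains all but $O(\kappa)k$ ordinary vertices, and so it meets $T$. But the in-ports of $T$ are rich, a contradiction.
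\end{proof}

\subsection{Completing the proof of Theorem \ref{thm-main}}

The remaining argument uses three known devices: random ranks as in Alon's work on linear arboricity \cite{Alon}, reserved colours as in \cite{MR}, and a completion level by level in the style of iterative absorption \cite{GKLO}. A {\bf slot} is a pair $(x,i)$ of a port and a colour. We make the following independent random choices, where $j$ denotes the level of $x$.

\begin{itemize}
\item Put each arc of $G$ into a set $G_0$ with probability $\rho$.
\item For each port $x$, fix $\beta k$ arcs as in (O2). Put each of them that is not in $G_0$ into $R(x)$ with probability $p_j/\beta$. The owned arcs that lie neither in $G_0$ nor in any $R(x)$ are {\bf bulk arcs}.
\item For $v\in U$ and $i\in[k]$, put $v$ into $W_i$ with probability $\omega$. If $v\in W_i$, make it an {\bf $i$-seed} with probability $\sigma/\omega$. Also give $v$ a uniformly random {\bf $i$-rank} in $[2q]$. Ranks up to $q$ are {\bf low} and the others are {\bf high}.
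\item Make the slot $(x,i)$ {\bf open}, {\bf spare} or {\bf private}, each with probability $p_j/6$, and {\bf plain} otherwise.
\end{itemize}
A slot $(x,i)$ is {\bf blocked} if the vertex of $x$ lies in $W_i$ or is visited by colour $i$ in the skeleton.

The estimates for these choices used below, including the thinning in Step 2, concern $k^{O(1)}$ sums of $O(k)$ independent indicators, possibly after conditioning on earlier choices or on one slot and its vertex. We fix an outcome in which each is within $k^{2/3}$ of its mean. By (S2), the skeleton affects each of them by $o(k)$. In particular, a port $x$ of level $j$ has
\[
|R(x)|=(1\pm0.1)p_jk\quad\text{and owns}\quad(1-p_j\pm0.1p_j)k\ \text{ bulk arcs}.
\]
Also, for any port $y$, at most $2p_jk/\beta$ ports $x$ of level $j$ have $xy\in R(x)$.

We require one further property. Take any port, any $\sigma^2k$ or more of its owned arcs, and any $\sigma^2k$ or more colours. Among the resulting pairs (arc, colour), the number whose far end is a seed is at least half its mean. For shared arcs, the same holds for the number whose far end has an open slot, lies outside $W_i$ and has high rank, and likewise for low rank. Each of these requirements fails with probability $e^{-\Omega(k^2)}$, and there are only $e^{O(k)}$ of them.

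\medskip\noindent{\bf Step 1: adding the seeds.} We enlarge each $H_i$ so that it visits all $i$-seeds in $Z$. First add a path from $s_i$ through the unvisited $i$-seeds in $S$, then through those in $T$, to $t_i$, joining consecutive vertices by links. Then, for each $i$-seed $u\in Z$ that is still unvisited, add a link from an $i$-seed in $S$ to $u$ and a link from $u$ to an $i$-seed in $T$. There are at most $4000\sigma k$ such vertices $u$, and each of $S,T$ has at least $\sigma\eps k/5$ $i$-seeds. So we can arrange that each seed is an end of $O(1/\eps)$ links of colour $i$.

These links use only uncoloured arcs of $G_0$. Their interior vertices are taken from $W_i$. They avoid the visited vertices, the $i$-seeds in $Z$, and the vertices already interior to $\sqrt\sigma k$ links of this step. At each branching of a fan, at least $\gamma\rho^2\omega k/4$ extensions have their new vertex in $W_i$, their new arc in $G_0$ and, where needed, the final arc in $G_0$. Each vertex is a seed for at most $2\sigma k$ colours, so our restrictions exclude at most $\sigma^{1/3}k$ of these extensions. Hence the links can be found greedily. Each $H_i$ stays strong, and all newly visited vertices lie in $W_i$.

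Every new visit consumes one arc at each port of the vertex. The in-ports of $T$ and the out-ports of $S$ use at most $\omega k$ further arcs. So each port still owns at least as many uncoloured arcs as there are colours not visiting it, and its surplus is at most $2\omega k$. Let each port give up its surplus from among its arcs in $G_0$, where ports of vertices outside $Z$ give up only pendant arcs. The first two assertions of (O1) are preserved.

We shall colour all owned arcs so that:
\begin{itemize}
\item[(C1)] the arcs owned by a port get distinct colours, none of which visits its vertex at the end of Step 1;
\item[(C2)] a pendant arc of colour $i$ has an $i$-seed as its far end;
\item[(C3)] the shared arcs of colour $i$ contain no cycle, and none of them goes from a high to a low $i$-rank.
\end{itemize}
A colour is {\bf missing} at a port if it does not visit the vertex at the end of Step 1 and is not yet on an arc owned by the port.

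\medskip\noindent{\bf Step 2: the bulk arcs.} Call a pair $(e,i)$ of a bulk arc and a colour admissible if every owner of $e$ has a plain slot for $i$ and has its vertex outside $W_i$, and moreover
\begin{itemize}
\item $e$ is pendant and its far end is an $i$-seed, or
\item $e$ is shared and the $i$-rank of its head exceeds that of its tail by 1.
\end{itemize}
Put $f_x=(1-\omega)(1-p_j/2)$ for a port $x$ of level $j$. The probability $P_e$ of admissibility is $\sigma f_x$ in the first case, and $f_xf_y(2q-1)/(2q)^2$ in the second, where $x$ and $y$ are the owners. Keep each admissible pair with probability $\sigma/(2P_e)$, and discard it if an owner's slot is blocked.

Form a 3-uniform hypergraph with one edge for each remaining pair. This edge consists of $e$, the slots of its owners for colour $i$, and a new dummy vertex if $e$ is pendant. Codegrees are at most 1, and every bulk arc has degree $\sigma k/2+o(k)$. Consider an unblocked plain slot $(x,i)$ whose rank is neither $1$ nor $2q$. Each bulk arc owned by $x$ contributes between $\sigma/(2f_x)$ and $(1+1/q)\sigma/(2f_x)$ to its expected degree. So its degree lies between $(1-p_j)\sigma k/2$ and $\sigma k/2$. The upper bound holds for all slots.

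Apply Theorem \ref{thm-EGJ} with $\Delta=\sigma k/2+o(k)$ to the following sets of edges. For each port, take the edges containing one of its owned bulk arcs. For each port $y$, colour $i$ and level $j$, take the edges containing a slot $(x,i)$ such that $x$ has level $j$ and $xy\in R(x)$. Sets smaller than $\Delta^{3/2}$ are omitted; they involve only $o(k)$ slots of linear degree. The matching gives a partial colouring that satisfies (C1)--(C3) and leaves $o(k)$ owned bulk arcs uncoloured at each port.

Among the slots $(x,i)$ just described, a proportion of at most $p_j/2+\omega+1/q$, up to $o(k)$ slots, are not plain, are blocked, or have extreme rank. The matching covers a proportion of at least $1-p_j-o(1)$ of the others, again up to $o(k)$ slots. Hence, for all $y$, $i$ and $j$,
\begin{equation}\label{eq-miss}
\text{$i$ is missing at no more than $4p_j^2k/\beta+o(k)$ ports $x$ of level $j$ with $xy\in R(x)$.}
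\end{equation}

\medskip\noindent{\bf Step 3: the leftover arcs.} Each port owns at most $2\rho k$ uncoloured arcs outside the sets $R(\cdot)$. We colour these using unblocked spare slots.

First take the pendant ones at a port $x$ of level $j$. The port has at least $p_jk/7$ unblocked spare colours. Each of the arcs has a seed as its far end in at least $\sigma p_jk/10\ge\sigma^2k$ of these colours. Any $\sigma^2k$ of the arcs have a seed among their far ends in all but $\sigma^2k$ colours. So Hall's theorem assigns distinct spare colours satisfying (C2).

For each leftover shared arc, at least $p_L^2k/200$ colours are unblocked and spare at both ports, and give its tail a low rank and its head a high rank. At most $4\rho k$ of these are taken, so we can colour greedily. Such arcs lie on no cycle of shared arcs, so (C3) is preserved.

\medskip\noindent{\bf Step 4: the reserved arcs.} Process the ports in order of decreasing level. When we reach a port $x$ of level $j$, the only uncoloured arcs it owns are those of $R(x)$. So the set $M(x)$ of its missing colours has size $r=|R(x)|$. It contains all unblocked private colours of $x$. We colour $R(x)$ by a perfect matching between $R(x)$ and $M(x)$.

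Suppose first that $j\ge2$ and that $x$ is an out-port. For an in-port, interchange low and high. Allow colour $i$ on $xy\in R(x)$ if $(y,i)$ is open and unblocked and the vertex of $y$ has high $i$-rank. Put $\alpha_j=p_{j-1}/1000$. By our estimates:
\begin{itemize}
\item each colour is allowed on at least $4\alpha_jr$ arcs;
\item each arc allows at least $4\alpha_jr$ unblocked private colours of $x$ in which the vertex of $x$ has low rank;
\item any $\alpha_jr/2$ or more arcs and $\alpha_jr/2$ or more colours have a density of allowed pairs of at least $4\alpha_j$.
\end{itemize}
Now forbid the pairs that would close a cycle of shared arcs. The shared arcs of one colour form disjoint paths, so this removes at most one pair for each colour. By (C3), it removes no pair in which the vertex of $x$ has low rank. Also forbid the pairs whose slot $(y,i)$ has been taken earlier in this step. We show below that we can maintain the following.
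\begin{itemize}
\item[$(*)$] Slots taken earlier remove at most $\alpha_j^2r$ pairs for each colour, and at most $\alpha_j^2r$ private colours for each arc.
\end{itemize}
Given $(*)$, Lemma \ref{lem-Hall} yields $\alpha_j^2r/4$ disjoint perfect matchings. Choose one of them uniformly at random. Then (C1)--(C3) are preserved, and each pair is selected with probability at most $4/(\alpha_j^2r)$.

To prove $(*)$, stop the process if it ever fails. Fix a slot $(y,i)$, where $y$ has level below $j$. By (\ref{eq-miss}), the conditional probabilities that it is taken by the successive ports of level at least $j$ sum to at most
\[
\sum_{j'\ge j}\Big(\frac{4p_{j'}^2k}{\beta}+o(k)\Big)\frac{4}{0.9\,\alpha_{j'}^2p_{j'}k}\le\sqrt{p_j}.
\]
Each condition in $(*)$ concerns a fixed set of at most $r$ slots which all have the same colour or all have the same port. Each processed port takes at most one of them. By the adaptive Chernoff bound, more than $2\sqrt{p_j}\,r$ of them are taken with probability $e^{-\Omega(k)}$. Since $2\sqrt{p_j}\le\alpha_j^2$ and there are $k^{O(1)}$ conditions, with positive probability $(*)$ never fails.

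Finally let $j=1$. Allow colour $i$ on an arc of $R(x)$ if its far end is an $i$-seed. Each colour is allowed on $\sigma r-o(k)$ arcs, each arc allows at least $\sigma p_1k/7$ unblocked private colours, and sets of size at least $\sigma^2k$ have density at least $\sigma/2$. Lemma \ref{lem-Hall} with $\alpha=\sigma/100$ gives the required matching.

\medskip\noindent{\bf Step 5: strong connectivity.} Fix a colour $i$. By (C1) and the count in Step 1, both ports of every ordinary vertex not visited by $H_i$ now own an arc of colour $i$. Start at such a vertex and follow these out-arcs. A shared arc leads to another such vertex, so by (C3) we eventually traverse a pendant arc. By (C2) and (O1), it ends at an $i$-seed which lies in $Z\cup E\subseteq V(H_i)$ or is an outer vertex outside $Z$. In the latter case that vertex lies in $H_i$ or has an arc of colour $i$ to an $i$-seed in $Z$. So every vertex of $U$ reaches $H_i$ in colour $i$ and, dually, is reachable from $H_i$.

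We have obtained $k$ arc-disjoint strong subdigraphs containing $U$. They meet the vertices outside $U$ only in the paths $P_i$. Lemma \ref{lem-ext} completes the proof of Theorem \ref{thm-main}. \qed

\section{Branchings and sharpness}\label{sec-br}

A strong spanning subdigraph contains an out-branching and an in-branching with any prescribed root. Taking one branching from each part of a decomposition gives the following.

\begin{coro}
Let $k\ge k_0$, and let $D$ be a $(k+1)$-arc-strong split digraph or a $k$-arc-strong tournament. Then $D$ has $k$ arc-disjoint branchings, where the root and the type (in or out) of each may be prescribed arbitrarily.
\end{coro}

We now show that $k+1$ is the correct bound in Theorem \ref{thm-main} and Corollary \ref{coro-main}. For $k=2$, examples were given in \cite{BW} and classified in \cite{Ai}.

\begin{prop}\label{prop-sharp}
For every $k\ge2$, infinitely many $k$-arc-strong split digraphs have no strong $k$-decomposition.
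\end{prop}
\begin{proof}
Take disjoint complete digraphs on sets $K$ and $Y$, with $|K|=k-1$ and $|Y|\ge k+1$, and three further vertices $t,u,v$. Add
\begin{itemize}
\item all arcs from $Y$ to $K\cup\{t,u\}$, from $\{t,u\}$ to $K$, and from $K$ to $\{t,v\}$;
\item the arcs $uv$ and $vu$;
\item $k-1$ arcs from $v$ to $Y$, and one arc $e$ from $t$ to $Y$.
\end{itemize}
This is a split digraph with $V_1=\{t,v\}$.

Let $W$ be a non-empty proper vertex set. If $W$ separates two vertices of $Y$, at least $k$ arcs leave it. The same holds if $Y\subseteq W$, because then the complement of $W$ meets $K\cup\{t,u\}$ or equals $\{v\}$. So let $W\cap Y=\emptyset$. If $K\subseteq W$, at least $k-1$ arcs at $v$ and one arc at $t$ leave $W$. If $W$ separates two vertices of $K$, at least $k-2$ arcs inside $K$, one arc at $v$ and one arc at $t$ leave $W$. If $W\subseteq\{t,u,v\}$, then $k$ arcs leave $W$ from $t$ when $t\in W$; otherwise $k$ or $2k-2$ arcs leave it. Thus the digraph is $k$-arc-strong.

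Suppose that it has a strong $k$-decomposition, and let $H$ be the part containing $e$. Exactly $k$ arcs leave each of $K\cup\{t\}$, $K\cup\{t,u,v\}$ and $\{u\}$, so $H$ contains exactly one arc of each of these cuts. By the first cut, $H$ has no arc from $K$ to $v$, so it contains $uv$. By the second, it has no arc from $v$ to $Y$. By the third, it has no arc from $u$ to $K$. Hence no arc of $H$ leaves $\{u,v\}$, a contradiction.
\end{proof}

\section{Remarks and open problems}\label{sec-open}

Parts of a decomposition can be merged. So Corollary \ref{coro-main} shows that arc-connectivity $\max\{k,k_0\}+1$ suffices in split digraphs for every $k$.

\begin{problem}
Does Corollary \ref{coro-main} hold for all $k\ge3$?
\end{problem}

The examples in Proposition \ref{prop-sharp} have vertices of out-degree $k$ in $V_1$. Our proof uses the extra unit of degree only at ports that lose a conflict in Lemma \ref{lem-skel}, but these ports may belong to $V_2$.

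\begin{problem}
For large $k$, does a $k$-arc-strong split digraph have a strong $k$-decomposition if in- and out-degree at least $k+1$ is required only in $V_1$?
\end{problem}

A positive answer would cover all $k$-arc-strong semicomplete digraphs with $k$ large. Bang-Jensen and Yeo \cite[Conjecture 6.4]{BY} conjectured that this class has only finitely many exceptions for each $k$.

\begin{thebibliography}{99}
\bibitem{Ai} J. Ai, F. He, Z. Li, Z. Qin and C. Wang, A complete characterization of split digraphs with a strong arc decomposition, arXiv:2408.02260.
\bibitem{Alon} N. Alon, The linear arboricity of graphs, \emph{Israel J. Math.} 62 (1988), 311--325.
\bibitem{BG} J. Bang-Jensen and G. Gutin, \emph{Digraphs: Theory, Algorithms and Applications}, 2nd ed., Springer, 2009.
\bibitem{BW} J. Bang-Jensen and Y. Wang, Strong arc decompositions of split digraphs, arXiv:2309.06904.
\bibitem{BY} J. Bang-Jensen and A. Yeo, Decomposing $k$-arc-strong tournaments into strong spanning subdigraphs, \emph{Combinatorica} 24 (2004), 331--349.
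\bibitem{EGJ} S. Ehard, S. Glock and F. Joos, Pseudorandom hypergraph matchings, \emph{Combin. Probab. Comput.} 29 (2020), 868--885.
\bibitem{FR} D. C. Fisher and J. Ryan, Tournament games and positive tournaments, \emph{J. Graph Theory} 19 (1995), 217--236.
\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo and D. Osthus, The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$, \emph{Mem. Amer. Math. Soc.} 284 (2023).
\bibitem{KO} D. K\"uhn and D. Osthus, Hamilton decompositions of regular expanders: a proof of Kelly's conjecture for large tournaments, \emph{Adv. Math.} 237 (2013), 62--146.
\bibitem{KOT} D. K\"uhn, D. Osthus and A. Treglown, Hamiltonian degree sequences in digraphs, \emph{J. Combin. Theory Ser. B} 100 (2010), 367--380.
\bibitem{LPST} A. Lo, V. Patel, J. Skokan and J. Talbot, Decomposing tournaments into paths, \emph{Proc. London Math. Soc.} 121 (2020), 426--461.
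\bibitem{MR} M. Molloy and B. Reed, Near-optimal list colorings, \emph{Random Structures Algorithms} 17 (2000), 376--402.
\bibitem{ZBG} J. Zhou, J. Bang-Jensen and Y. Gao, Sparse arc-disjoint spanning strong subdigraphs in dense digraphs, arXiv:2612.07611.
\end{thebibliography}
\end{document}
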